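# Sample-optimal private Gaussian testing in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan (2022) determined the sample complexity of differentially private Gaussian mean testing up to logarithmic factors, using an inefficient test. The best polynomial-time tests need up to $d^{1/4}$ times more samples. We close this gap with a semidefinite program. Our test is optimal up to a constant factor when the sample complexity is $O(d)$ or the separation $\alpha$ is constant, and up to $O(\log(1/\alpha))$ always. Up to logarithmic factors, we also close the corresponding gap for Boolean product distributions and determine the sample complexity of private Gaussian covariance testing, again with polynomial-time tests.

## 1. Introduction

A test is $\varepsilon$-differentially private ($\varepsilon$-DP) if replacing one of its $n$ records changes the probability of each output by a factor of at most $e^\varepsilon$. This must hold on all inputs. The test has *error* $\beta$ if, on i.i.d. records, it errs with probability at most $\beta$ under the null and under every alternative.

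Throughout, $n\ge2$, $0<\alpha\le1/4$, $0<\varepsilon\le1$, $0<\beta\le1/3$ and $b=\log(1/\beta)$. We study three problems, each with a parameter dimension $D$.

* **Mean testing** ($D=d$): $N(0,I_d)$ against $N(m,I_d)$ with $\|m\|\ge\alpha$.
* **Gaussian identity testing** ($D=d(d+3)/2$): $N(0,I_d)$ against $N(m,\Sigma)$ with $\|m\|+\|\Sigma-I\|_F\ge\alpha$. The case $m=0$ is **covariance testing**.
* **Product testing** ($D=d$): the product law on $\{\pm1\}^d$ with a given mean $m^*\in[-\frac12,\frac12]^d$ against product laws with mean $m$, where $\|m-m^*\|\ge\alpha$.

By Pinsker's inequality, the alternatives include every member of the family at total variation distance at least $\alpha$ from the null.

### Previous results

Take $\beta=1/3$. Improving on Canonne, Kamath, McMillan, Ullman and Zakynthinou [1], Narayanan [2] proved that mean testing and product testing need

$$\Omega\Big(\frac{\sqrt d}{\alpha^2}+\frac{d^{1/3}}{\alpha^{4/3}\varepsilon^{2/3}}+\frac1{\alpha\varepsilon}\Big)\tag{1}$$

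samples. He matched this up to polylogarithmic factors with an inefficient Lipschitz extension. His polynomial-time test needs

$$\tilde O\Big(\frac{\sqrt d}{\alpha^2}+\frac{d^{1/4}}{\alpha\varepsilon}\Big)$$

samples. To my knowledge this is still the best efficient bound. The same $d^{1/4}$ loss appears in the polynomial-time mean-reduction test of Hung [3] (November 2026). The analogous gap for robust, non-private testing was closed, up to logarithms, in [4].

Non-private covariance testing takes $\Theta(d/\alpha^2)$ samples [5]. Privately, subsample-and-aggregate [6] gives $O(d/(\alpha^2\varepsilon))$. Learning the Gaussian under approximate DP [7] gives $\tilde O(d^2/\alpha^2+d^2/(\alpha\varepsilon))$. Georgiev and Hopkins [8] prove an $\Omega(d^2)$ lower bound for tests with strong group-privacy guarantees, and [9] proposes a private test for large-dimensional covariance matrices. I know of no previous matching bounds.

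### New results

Define

$$\Gamma=\min\Big\{n\alpha,\ \frac{n^{3/2}\alpha^2}{\sqrt D}\Big\}.$$

The letters $C,c$ denote positive absolute constants.

**Theorem 1.** Let $L=\log(e+\min\{n/d,\alpha^{-2}\})$ and $k\ge0$. Mean testing has a polynomial-time $\varepsilon$-DP test with error $\beta$ whenever

$$\Gamma\ge C\sqrt L\,\big(\sqrt{nb}+b/\varepsilon+k\big).$$

The error bound holds even if an adversary inspects the sample and replaces $k$ records.

**Theorem 2.** The same holds for Gaussian identity testing and product testing, with $\sqrt L$ replaced by $\log^4n$.

**Theorem 3.** For each of these problems, including covariance testing, every $\varepsilon$-DP test with error $\beta$ requires $\Gamma\ge c(\sqrt{nb}+b/\varepsilon)$.

The inequality $\Gamma\ge\max\{\sqrt{nb},b/\varepsilon\}$ says exactly that $n$ is at least each of the four terms of

$$N=\frac{\sqrt{Db}}{\alpha^2}+\frac b{\alpha^2}+\frac{D^{1/3}b^{2/3}}{\alpha^{4/3}\varepsilon^{2/3}}+\frac b{\alpha\varepsilon}.$$

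So $\Omega(N)$ samples are necessary, and the following suffice in polynomial time.

* **Mean testing:** $O(N)$ samples if $N=O(d)$ or $\alpha=\Omega(1)$, and $O(N\log(1/\alpha))$ always. This also removes the logarithms in $d$ and $1/\varepsilon$ from the best inefficient bound. For constant $\alpha,\beta$ and $\varepsilon=1/d$, the efficient bound drops from $\tilde O(d^{5/4})$ to the optimal $\Theta(d)$.
* **Product testing:** $\tilde O(N)$ samples.
* **Covariance and Gaussian identity testing:** $\tilde O(N)$ samples. For $\beta=1/3$ their sample complexity is therefore
$$\tilde\Theta\Big(\frac d{\alpha^2}+\frac{d^{2/3}}{\alpha^{4/3}\varepsilon^{2/3}}+\frac1{\alpha\varepsilon}\Big).$$

For mean and product testing with constant $\beta$, Theorem 3 is the known bound (1). I do not determine whether the remaining logarithmic factors are necessary.

### Approach

The starting point is the private score test of Hung and Yu [10] for the Cox model. They privatize one scalar, a norm of the score vector, and calibrate it by a second scalar, a trace. They never estimate a vector or matrix privately.

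In our problems the Euclidean norm of the score $s=\sum_iY_i$ is too sensitive. We use the data-dependent squared norm $s^\top(\lambda I-Y^\top Y)^{-1}s$, where $Y$ has rows $Y_i^\top$. The identity

$$\lambda\,\mathbf 1^\top(\lambda I-YY^\top)^{-1}\mathbf 1=n+s^\top(\lambda I-Y^\top Y)^{-1}s$$

turns a bound on this norm into semidefiniteness of an $n\times n$ matrix. Semidefiniteness survives the deletion of records. Hence the number of deletions needed to achieve it has sensitivity one, and so does a semidefinite relaxation of that number. In Section 4 we calibrate the norm by the trace of the same resolvent.

Relaxed distance-to-feasibility scores have been used for private estimation [11, 12], as has monotonicity under deletion [13]. The use of Marton's inequality in the lower bound follows Kim [14] and Hung [3].

**Conventions.** We write $J=\mathbf 1\mathbf 1^\top$, $\circ$ for the entrywise product, $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_{L^q}$ for moment norms. As usual, algorithms may draw exact Gaussian and Laplace variables. Standard concentration inequalities are in [15, 16].

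## 2. A relaxed deletion number

Let $\mathcal W$ be the convex set of symmetric $n\times n$ matrices $W$ with $W\succeq ww^\top$, where $w$ is the diagonal of $W$. This condition forces $w\in[0,1]^n$ and $|W_{ij}|\le1$. For symmetric $B$, define

$$\kappa(B)=\min\Big\{\sum_i(1-w_i)+n\zeta:\ W\in\mathcal W,\ \zeta\ge0,\ W\circ B\preceq\zeta I\Big\}.$$

Equivalently, we minimize the convex function $n-\operatorname{tr}W+n\lambda_{\max}(W\circ B)_+$ over $\mathcal W$. This set is bounded and contains a ball of inverse-polynomial radius around $(I+J)/4$. The ellipsoid method therefore computes $\kappa$ to any inverse-polynomial accuracy in polynomial time. Rounding the input is harmless, since $|\kappa(B)-\kappa(B')|\le n\|B-B'\|_F$.

**Lemma 4.**

(a) $0\le\kappa(B)\le n$, and $\kappa(B)=0$ if $B\preceq0$.

(b) If $B,B'$ differ only in row and column $i$, then $|\kappa(B)-\kappa(B')|\le1$.

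(c) If $B\preceq B'/\theta$ with $\theta\ge1$, then $\kappa(B)\le\kappa(B')$.

(d) If $B\succeq-I$, $\|y\|^2\le\tau n$ and $u=(I+B)y$, then
$$\tau\kappa(B)\ge y^\top By-\sum_i(u_i^2-\tau)_+.$$

*Proof.* (a) Take $W=0$ and $W=J$, respectively.

(b) Let $\Pi=I-e_ie_i^\top$. If $(W,\zeta)$ is feasible for $B$, then $(\Pi W\Pi,\zeta)$ is feasible for $B'$ and costs at most $1$ more.

(c) By the Schur product theorem, $W\circ B\preceq(W\circ B')/\theta$. So every pair feasible for $B'$ is feasible for $B$.

(d) Let $(W,\zeta)$ be feasible. Put $z=\mathbf 1-w$ and $Z=W-ww^\top+zz^\top$. Then $Z\succeq0$, $Z_{ii}=z_i$, and
$$W=J-z\mathbf 1^\top-\mathbf 1z^\top+Z.$$
Since $B\succeq-I$, we have $Z\circ B\succeq-\operatorname{diag}(z)$. Hence
$$\tau n\zeta\ge y^\top(W\circ B)y\ge y^\top By-\sum_iz_i\big(2y_i(By)_i+y_i^2\big)\ge y^\top By-\sum_iz_iu_i^2.$$
Finally, $z_iu_i^2\le\tau z_i+(u_i^2-\tau)_+$. ∎

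A *block* is a record together with independent auxiliary randomness attached to it. The *sensitivity* of a statistic is its largest change when one block is replaced.

**Lemma 5.** Let $S_1,\dots,S_r$ have sensitivity $O(1)$. Suppose all have mean at most $0$ under the null, and under each alternative some $S_j$ has mean at least $G$. If
$$G\ge C\big(\sqrt{n(b+\log r)}+b/\varepsilon+k\big),$$
then there is an $\varepsilon$-DP test with error $\beta$ that tolerates $k$ replacements. It needs each $S_j$ only to additive error $1$.

*Proof.* The computed value of $\max_jS_j$ has sensitivity $O(1)$. Add Laplace noise of scale $O(1/\varepsilon)$ and reject if the result exceeds $G/2$. This is $\varepsilon$-DP for every value of the auxiliary randomness.

By McDiarmid's inequality and the Laplace tail bound, with probability $1-\beta$ every $S_j$ is within $O(\sqrt{n(b+\log r)})$ of its mean and the noise is $O(b/\varepsilon)$. Replacements and numerical error contribute $O(k+1)$. ∎

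## 3. Mean testing: proof of Theorem 1

The hypothesis gives $n\alpha^2\ge C^2L$. If $d<n\alpha^2$, append independent $N(0,1)$ coordinates to reach dimension $\lceil n\alpha^2\rceil$. This changes $\Gamma$ by a factor of at most $\sqrt2$ and does not increase $L$. We may therefore assume

$$d\ge n\alpha^2\ge C^2L,\qquad L=\log(e+n/d),\qquad \Gamma=n^{3/2}\alpha^2/\sqrt d.$$

Fix a large absolute constant $K$, and take $C$ large in terms of $K$. Set

$$R=K\sqrt{ndL},\quad\lambda=n+d+2R,\quad\sigma=n+3R,\quad\omega=\frac dR,\quad\delta=\frac{n\alpha^2}{10d},$$

$$a_0=\frac dn+\frac\omega8,\qquad a_j=a_0(1+\delta)^j,\qquad p=\Big\lceil\frac{2\omega}{a_0\delta}\Big\rceil.$$

Let $P=I-J/n$. For an $n\times d$ data matrix $X$, define

$$B(X,a)=\frac{XX^\top-aJ-\lambda P}{\sigma},\qquad T(X)=\frac1p\sum_{j=1}^p\kappa\big(B(X,a_j)\big).$$

By Lemma 4(b), $T$ has sensitivity $1$. It is computable in polynomial time because $p\le16/\delta+1=O(d)$. We will show that

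$$\mathbb E_mT-\mathbb E_0T\ge c\,\Gamma/\sqrt L\qquad\text{whenever }\|m\|\ge\alpha.\tag{2}$$

Theorem 1 then follows from Lemma 5 applied to $T(X)-T(\tilde X)$, where $\tilde X$ is a simulated null sample.

### Step 1: a coupling

Let $X$ be a null sample with mean vector $\bar x$. Put
$$X_0=PX,\qquad r=\|\bar x\|,\qquad\theta=\|\bar x+m\|/r,\qquad X'=X_0+\theta\mathbf 1\bar x^\top.$$
The matrix $X_0$ is independent of $\bar x$, and its law is invariant under right rotations. So the law of the Gram matrix of $X_0+\mathbf 1x^\top$ depends only on $\|x\|$. Hence $T(X')$ has the law of $T$ under $N(m,I)$.

With $h=X_0\bar x$ and $M=\lambda P-X_0X_0^\top$, we have

$$\sigma B(X,a)=(r^2-a)J+\mathbf 1h^\top+h\mathbf 1^\top-M.\tag{3}$$

The formula for $X'$ is obtained by replacing $r,h$ with $\theta r,\theta h$.

Let $\mathcal E$ be the event that all of the following hold.

1. The nonzero eigenvalues of $X_0X_0^\top$ lie in $[n+d-R,\,n+d+R]$, and $XX^\top\succeq(d-R)I$.
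2. $|r^2-d/n|\le\min\{\omega/16,\ d/n\}$.
3. $0.99d\le\|h\|^2\le1.01d$.
4. $\theta^2r^2\ge r^2+\alpha^2/2$.

Then $\Pr(\mathcal E)\ge0.9$. For item 1, the singular values of an $n'\times d$ standard Gaussian matrix lie between $|\sqrt{n'}-\sqrt d|-4$ and $\sqrt{n'}+\sqrt d+4$ with probability at least $1-2e^{-8}$. Use this with $n'=n-1$ and $n'=n$, noting that $d-R<0$ if $d<n$. Items 2–4 follow from Chebyshev's inequality, because
$$nr^2\sim\chi_d^2,\qquad\|h\|^2/r^2\sim\chi^2_{n-1},\qquad(\theta^2-1)r^2\sim N(\|m\|^2,4\|m\|^2/n),$$
and $d$, $n\alpha^2$ and $n/(K^2L)$ are all large.

From now on we work on $\mathcal E$. There $M$ is positive definite on $\mathbf 1^\perp$, and $M^{-1}$ denotes its inverse on that space. Also $\theta^2\ge1+2.5\delta$ and $\delta\le0.1$, so $\theta\ge1+\delta$.

### Step 2: telescoping

By (3),
$$\sigma\big(B(X',a)/\theta-B(X,a/\theta)\big)=(\theta-1)r^2J+(1-1/\theta)M\succeq0.$$
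Since $a_j/\theta\le a_{j-1}$, Lemma 4(c) gives $\kappa(B(X',a_j))\ge\kappa(B(X,a_{j-1}))$. Summing over $j$,

$$T(X')-T(X)\ge\frac{\kappa(B(X,a_0))-\kappa(B(X,a_p))}{p}.\tag{4}$$

### Step 3: the endpoint $a_p$

Put $v=nM^{-1}h$ and $a^*=r^2+h^\top M^{-1}h$. The vector $h$ lies in the range of $X_0$, where $M$ has eigenvalues in $[R,3R]$. Therefore

$$\frac dn+\frac\omega4\le a^*\le\frac dn+2\omega,\qquad\|v\|^2\le\frac{2n}{K^2L}.\tag{5}$$

For $x\perp\mathbf 1$, completing the square in (3) gives
$$\sigma(\mathbf 1+x)^\top B(X,a)(\mathbf 1+x)=n^2(a^*-a)-(x-v)^\top M(x-v).$$
Thus $B(X,a)\preceq0$ for $a\ge a^*$. Since $a_p\ge a_0+2\omega\ge a^*$, we get $\kappa(B(X,a_p))=0$.

### Step 4: the endpoint $a_0$

Let $B=B(X,a_0)$. Since $\lambda/n\ge a_0$,
$$\sigma B=XX^\top-\lambda I+(\lambda/n-a_0)J\succeq(d-R-\lambda)I=-\sigma I.$$
Take $y=\mathbf 1+v$, so that $\|y\|^2\le2n$. By (3) and (5), $By=s\mathbf 1$, where
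$$s=\frac{n(a^*-a_0)}\sigma,\qquad\frac{n\omega}{8\sigma}\le s\le\frac{2nd}{3R^2}\le1.$$
So $y^\top By=ns$, and $u=(I+B)y$ satisfies $|u_i|\le2+|v_i|$. Lemma 4(d) with $\tau=9$ gives

$$9\kappa(B)\ge ns-9\sum_iv_i^2\,1\{|v_i|>1\}.\tag{6}$$

Let $O$ be an orthogonal matrix fixing $\mathbf 1$. The map $X\mapsto OX$ preserves the law of $X$ and the event $\mathcal E$, and sends $v$ to $Ov$. Given $\mathcal E$ and $\|v\|$, the direction of $v$ is therefore uniform in $\mathbf 1^\perp$. The spherical cap bound and (5) give
$$\Pr(|v_i|>t,\ \mathcal E)\le2e^{-K^2Lt^2/8}.$$
Integrating, $\mathbb E[v_i^2\,1\{|v_i|>1\}\,1_{\mathcal E}]\le4e^{-K^2L/8}$. By Markov's inequality, with probability at least $0.8$ the event $\mathcal E$ holds and the subtracted term in (6) is at most $360\,ne^{-K^2L/8}$.

On the other hand,
$$\frac\sigma{n\omega}=K\sqrt{Ln/d}+3K^2L\le4K^2e^L,$$
so $s\ge e^{-L}/(32K^2)$. Since $L\ge1$, for large $K$ the subtracted term is at most $ns/2$. Hence, with probability at least $0.8$,
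$$\kappa(B(X,a_0))\ge\frac{n^2\omega}{144\,\sigma}.$$

### Step 5: conclusion

Since $n/d\le\alpha^{-2}$, we have $\alpha^2/\omega\le K\alpha\sqrt L\le2K$. Thus $a_0\delta=\alpha^2/10+\omega\delta/8\le K\omega$, and so $p\le(K+2)\omega/(a_0\delta)$. Also $a_0=d(8R+n)/(8nR)\ge d\sigma/(8nR)$.

By (4), with probability at least $0.8$,
$$T(X')-T(X)\ge\frac{n^2a_0\delta}{144(K+2)\sigma}\ge\frac{n^2\alpha^2}{11520(K+2)R}=c_K\frac\Gamma{\sqrt L},$$
where $c_K>0$ depends only on $K$.

By the Efron–Stein inequality, $T$ has variance at most $n$ under both hypotheses. So each of $T(X)$ and $T(X')$ is within $2\sqrt n$ of its mean with probability at least $3/4$. These three events intersect, which gives
$$\mathbb E_mT-\mathbb E_0T\ge c_K\Gamma/\sqrt L-4\sqrt n.$$
As $\Gamma\ge C\sqrt{Ln}$, this proves (2). ∎

## 4. A trace-calibrated statistic for general scores

Section 3 used rotation invariance. We now replace it with moment conditions.

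Let $U\in\mathbb R^D$ have mean $\mu$ and second moment $V=\mathbb EUU^\top$. Fix a constant $C_0$. Call $U$ *$\alpha$-regular* if the following hold for all $q\ge2$, all vectors $x$ and all symmetric $H$.

* **(R1)** $\alpha/C_0\le\|\mu\|\le C_0\alpha$, $\ \|V-I\|\le C_0\alpha$, and $|\operatorname{tr}V-D|\le C_0D^{3/4}$.
* **(R2)** $\|\langle x,U\rangle\|_{L^q}\le C_0q\|x\|$.
* **(R3)** $\|U^\top HU-\mathbb EU^\top HU\|_{L^q}\le C_0q^2D^{1/4}\|H\|_F$.

Assume that $n$ is large and $n\alpha^2\ge\sqrt D$. Let $\ell=\log n$, and let $K$ be large in terms of $C_0$. In this section $C$ may depend on $C_0$ but not on $K$.

Let $Y$ have rows $Y_1,\dots,Y_n$, independent copies of $U$. Set
$$R=K\ell^3(\sqrt{nD}+n\alpha),\quad\lambda=n+D+2R,\quad\sigma=n+3R,\quad A=\frac{\lambda I-YY^\top}{\sigma}.$$
With independent uniform signs $\xi\in\{\pm1\}^n$, define
$$F(Y)=\min_{t\in\{n,\dots,6n\}}\big[t+121\,\kappa(J/t-A)\big],\qquad S=F(Y)-F(\operatorname{diag}(\xi)Y).$$

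**Proposition 6.** The statistic $S$ has sensitivity $O(1)$ and can be approximated in polynomial time. If $U$ and $-U$ have the same law, then $\mathbb ES=0$. If $U$ is $\alpha$-regular, then
$$\mathbb ES\ge\frac{\Gamma}{CK\ell^3}-C\sqrt n.$$

The first claims follow from Section 2 and symmetry. We prove the last. Call an event *very likely* if it fails with probability $O(n^{-10})$. Take $q=20\ell$. A random variable exceeds $e$ times its $L^q$ norm with probability at most $n^{-20}$.

### Step 1: spectral bounds

We claim that the following permutation-invariant event $\mathcal G$ is very likely.

* **(G1)** $(D-R)I\preceq YY^\top\preceq(n+D+R)I$.
* **(G2)** $\sum_{j\ne i,i'}Y_jY_j^\top\succeq(n-R)I$ for all $i,i'$.
* **(G3)** $\big|\|Y_i\|^2-D\big|\le R/2$ and $\sum_{j\ne i}\langle Y_i,Y_j\rangle^2\le R^2/2$ for all $i$.

By (R2) and Minkowski's inequality, the $L^{2q}$ norm of $\|Y_i\|$ is at most $C\ell\sqrt D$. For $i\ne j$, that of $\langle Y_i,Y_j\rangle$ is then at most $C\ell^2\sqrt D$. Together with (R1), (R3) for $H=I$, and $D^{3/4}\le\sqrt{nD}$, this gives (G3).

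For the rest we use the moment form of Rudelson's inequality [17]. Let $Z_i$ be independent vectors in a space of dimension at most $e^q/2$. Put $Q=\sum_iZ_iZ_i^\top$ and $\varrho=\big\|\max_i\|Z_i\|\big\|_{L^{2q}}$. Then

$$E:=\big\|\,\|Q-\mathbb EQ\|\,\big\|_{L^q}\le C\big(\sqrt q\,\varrho\,\|\mathbb EQ\|^{1/2}+q\varrho^2\big).\tag{7}$$

Indeed, symmetrization, the noncommutative Khintchine inequality and Cauchy–Schwarz give $E\le C\sqrt q\,\varrho\,(E+\|\mathbb EQ\|)^{1/2}$.

Applying (7) to the $Y_i$ gives

$$\big\|\,\|Y^\top Y-nV\|\,\big\|_{L^q}\le C(\ell^{3/2}\sqrt{nD}+\ell^3D).\tag{8}$$

The same bound holds with one or two rows removed.

If $n\ge D$, then (8) and (R1) give (G2) and the upper bound in (G1). The lower bound in (G1) is trivial because $R\ge D$.

If $n<D$, then (G2) is trivial, and (8) bounds the $L^q$ norm of $\|Y\|^2$ by $C\ell^3D$. The off-diagonal part of $YY^\top$ equals $4\,\mathbb E_{\mathcal I}[\Pi_{\mathcal I}YY^\top\Pi_{\mathcal I^c}]$, where $\mathcal I$ is a uniform subset of $[n]$ and $\Pi_{\mathcal I}$ is its coordinate projection.

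Fix $\mathcal I$ and condition on the submatrix $Y_{\mathcal I^c}$. Apply (7) to $Z_i=Y_{\mathcal I^c}Y_i$ for $i\in\mathcal I$. Conditionally, $\|\mathbb EQ\|\le Cn\|Y_{\mathcal I^c}\|^2$. Unconditionally, $\max_i\|Z_i\|$ has $L^{2q}$ norm at most $C\ell^2\sqrt{nD}$. So $\|Q\|=\|\Pi_{\mathcal I}YY^\top\Pi_{\mathcal I^c}\|^2$ has $L^q$ norm at most $C\ell^5nD$.

Averaging over $\mathcal I$ by Minkowski's inequality, the off-diagonal part very likely has norm at most $C\ell^{5/2}\sqrt{nD}\le R/2$. With (G3), this gives (G1).

On $\mathcal G$ we have $(R/\sigma)I\preceq A\preceq I$. In particular, $\|A^{-1}\|\le4n$.

### Step 2: $F$ evaluates the resolvent

Fix any sign vector $\xi$. Let $Y_-$ and $\xi_-$ omit index $i$, and put $f=Y_-Y_i$. On $\mathcal G$, the Schur complement formula gives

$$(A^{-1}\xi)_i=\frac{\sigma\,(\xi_i+\langle Y_i,x\rangle)}{\lambda-\|Y_i\|^2-f^\top(\lambda I-Y_-Y_-^\top)^{-1}f},\qquad x=(\lambda I-Y_-^\top Y_-)^{-1}Y_-^\top\xi_-.\tag{9}$$

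Both inverses are positive definite with norm at most $1/R$. By (G3), the denominator lies in $[n+R,\sigma]\subset[\sigma/3,\sigma]$.

By (R1), (R2) and Bernstein's inequality in each coordinate, very likely $\|Y_-^\top\xi_-\|\le C\ell(\sqrt{nD}+n\alpha)$. Hence very likely $\|x\|\le C/(K\ell^2)$. The vector $x$ (taken to be $0$ where undefined) is independent of $Y_i$, so (R2) makes $|\langle Y_i,x\rangle|\le1$ very likely. Thus $\|A^{-1}\xi\|_\infty\le6$ is very likely.

Now suppose that $0\prec A\preceq I$ and that $y=A^{-1}\mathbf 1$ has $\|y\|_\infty\le6$. Put $t_0=\mathbf 1^\top y$, which lies in $[n,6n]$. We claim that
$$t_0\le F(Y)\le t_0+1.$$
For $t\ge t_0$, Cauchy–Schwarz gives $J/t\preceq A$, so $\kappa(J/t-A)=0$. For $n\le t<t_0$, apply Lemma 4(d) to $B=J/t-A$. Here $u=y+(t_0/t-1)\mathbf 1$ has $\|u\|_\infty\le11$, so
$$121\,\kappa(B)\ge t_0^2/t-t_0\ge t_0-t.$$
This proves the claim.

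The same argument shows that $F(\operatorname{diag}(\xi)Y)$ is very likely within $1$ of $\xi^\top A^{-1}\xi$. The average of this form over $\xi$ is $\operatorname{tr}A^{-1}$. Since $0\le F\le122n$ always, exchangeability gives

$$\mathbb ES=\mathbb E\big[(\mathbf 1^\top A^{-1}\mathbf 1-\operatorname{tr}A^{-1})1_{\mathcal G}\big]+O(1)=n(n-1)\,\mathbb E\big[(A^{-1})_{12}1_{\mathcal G}\big]+O(1).\tag{10}$$

### Step 3: one off-diagonal entry

Let $Q=\sum_{j\ge3}Y_jY_j^\top$. Let $\mathcal G'\supseteq\mathcal G$ be the event $(n-R)I\preceq Q\preceq(n+D+R)I$. On $\mathcal G'$ define
$$H=\frac\lambda\sigma(\lambda I-Q)^{-1}=\frac{I+Q(\lambda I-Q)^{-1}}{\sigma}.$$
Using $nD\le R^2$ and $\operatorname{rank}Q\le\min(n,D)$, we get

$$H\succeq\frac{\lambda I}{(n+3R)(D+3R)}\succeq\frac I{5R},\tag{11}$$

$$\|H\|_F\le\frac{\sqrt D}\sigma+\frac{\sqrt{\min(n,D)}\,(n+D+R)}{R\sigma}\le\frac{3\sqrt D}R\le\frac3{K\ell^3\sqrt n}.\tag{12}$$

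Put $\gamma=Y_1^\top HY_2$ and $\pi_i=\lambda/\sigma-Y_i^\top HY_i$. On $\mathcal G$, the Schur complement for the first two indices gives
$$(A^{-1})_{12}=\frac\gamma{\pi_1\pi_2-\gamma^2}.$$
Here $\sigma\pi_i$ is the denominator in (9) with one more row removed, so $\pi_i\in[1/3,1]$.

Given $Q$, two applications of (R2) show $\|\gamma\|_{L^p}\le Cp^2\|H\|_F$ for all $p\ge2$. Hence $|\gamma|\le1/6$ is very likely, and $\mathbb E[|\gamma|^31_{\mathcal G'}]\le Cn^{-3/2}$. On $\mathcal G\cap\{|\gamma|\le1/6\}$,
$$\Big|(A^{-1})_{12}-\frac\gamma{\pi_1\pi_2}\Big|\le108|\gamma|^3.$$

Let $\pi(x)$ be $\lambda/\sigma-x^\top Hx$ clipped to $[1/3,1]$. The exceptional events contribute negligibly, by Cauchy–Schwarz and $\|A^{-1}\|\le4n$. Since $Y_1,Y_2$ are i.i.d. given $Q$,

$$\mathbb E\big[(A^{-1})_{12}1_{\mathcal G}\big]=\mathbb E\Big[\frac{Y_1^\top HY_2}{\pi(Y_1)\pi(Y_2)}1_{\mathcal G'}\Big]+O(n^{-3/2})=\mathbb E\big[\nu^\top H\nu\,1_{\mathcal G'}\big]+O(n^{-3/2}),\tag{13}$$

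where $\nu=\mathbb E[Y_1/\pi(Y_1)\mid Q]$.

Conditionally on $Q$,
$$\nu=\mu\,\mathbb E[1/\pi(Y_1)]+\operatorname{Cov}\big(Y_1,1/\pi(Y_1)\big).$$
The first term has norm at least $\alpha/C_0$. The function $1/\pi(x)$ is $9$-Lipschitz in $x^\top Hx$. By (R3) and (12), the second term has norm at most
$$9\|V\|^{1/2}\operatorname{Var}(Y_1^\top HY_1)^{1/2}\le\frac{CD^{1/4}}{K\sqrt n}\le\frac{C\alpha}K.$$
So $\|\nu\|\ge\alpha/(2C_0)$ for large $K$.

Equations (10), (11) and (13) now give $\mathbb ES\ge n^2\alpha^2/(CR)-C\sqrt n$. Since $n^2\alpha^2/R\ge\Gamma/(2K\ell^3)$, Proposition 6 follows. ∎

## 5. Proof of Theorem 2

The hypothesis implies that $n$ is large and $n\alpha^2\ge\sqrt D$. For each problem we choose a score map $\phi$ with mean zero and identity covariance under the null. We replace each record $x$ by
$$U=(\phi(x)-\phi(z))/\sqrt2,$$
where $z$ is a fresh simulated null record. Under the null, $U$ is symmetric.

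Let $\rho$ be the separation of the alternative: $\|m-m^*\|$ for products, and $\|m\|+\|\Sigma-I\|_F$ for Gaussians. We first check that $U$ is $\alpha$-regular, with an absolute $C_0$, when $\rho\in[\alpha,2\alpha]$.

**Products.** Take $\phi_j(x)=(x_j-m_j^*)/\sqrt{1-(m_j^*)^2}$. The coordinates of $U$ are independent and bounded, with variances $1+O(|m_j-m_j^*|)$. Also $\|\mu\|\asymp\alpha$. Hence $\|V-I\|_F=O(\alpha)$, which gives (R1). Hoeffding's inequality gives (R2). The Hanson–Wright inequality, with Hoeffding's for the linear term $2\mu^\top H(U-\mu)$, gives (R3).

**Gaussians.** Take $\phi(x)=(x,(xx^\top-I)/\sqrt2)$, with the Frobenius inner product on symmetric matrices. Write $x=m+\Sigma^{1/2}g$ with $g$ standard Gaussian. Then $\phi(x)=\mu_0+\Lambda\phi(g)$, where
$$\mu_0=\Big(m,\frac{\Sigma-I+mm^\top}{\sqrt2}\Big),$$
$$\Lambda(a,Z)=\Big(\Sigma^{1/2}a,\ \Sigma^{1/2}Z\Sigma^{1/2}+\frac{ma^\top\Sigma^{1/2}+\Sigma^{1/2}am^\top}{\sqrt2}\Big).$$
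We have $\|\mu_0\|\asymp\alpha$ and $\|\Lambda-I\|=O(\alpha)$. Moreover $\|\Lambda-I\|_F=O(\sqrt d)$, because the part acting on $a$ has rank at most $d$, and $\|\Sigma^{1/2}\otimes\Sigma^{1/2}-I\|_F\le C\sqrt d\,\|\Sigma-I\|_F$. Since $\mu=\mu_0/\sqrt2$ and $V=(\mu_0\mu_0^\top+\Lambda\Lambda^\top+I)/2$, (R1) follows.

Gaussian hypercontractivity states that $\|f\|_{L^q}\le(q-1)^{s/2}\|f\|_{L^2}$ for polynomials of degree $s$. It gives (R2), and reduces (R3) to
$$\operatorname{Var}(U^\top HU)\le Cd\|H\|_F^2.\tag{14}$$

Let $h_{\mathbf a}$ be the orthonormal Hermite polynomials in the $2d$ variables $(g,z)$. The vector $U$ is the image of $(h_{\mathbf a})_{|\mathbf a|\le2}$ under a linear map of norm $\|V\|^{1/2}$. So
$$U^\top HU=\sum_{|\mathbf a|,|\mathbf b|\le2}H'_{\mathbf{ab}}h_{\mathbf a}h_{\mathbf b},\qquad\|H'\|_F\le C\|H\|_F.$$
Its variance is
$$\sum_{\mathbf c\ne0}\Big(\sum_{\mathbf a,\mathbf b}H'_{\mathbf{ab}}\,\mathbb E[h_{\mathbf a}h_{\mathbf b}h_{\mathbf c}]\Big)^2.$$
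The expectations are bounded, and each pair $(\mathbf a,\mathbf b)$ contributes to $O(1)$ indices $\mathbf c$.

Fix $\mathbf c\ne0$. A contributing pair must agree outside the support of $\mathbf c$, and one of its members must meet that support. Their common outside part therefore has degree at most one. So only $O(d)$ pairs contribute to $\mathbf c$, and Cauchy–Schwarz gives (14).

**Larger separations.** We shrink the alternative by adding noise to each record, at scales $t=2^{-j}$ for $j\ge0$.

* For products, independently resample each coordinate from the null with probability $1-t$. This multiplies $m-m^*$ by $t$.
* For Gaussians, replace $x$ by $\sqrt t\,x+\sqrt{1-t}\,z'$ with fresh $z'\sim N(0,I)$. This multiplies $m$ by $\sqrt t$ and $\Sigma-I$ by $t$.

Both operations preserve the null. Each halving of $t$ divides $\rho$ by a factor in $[\sqrt2,2]$. If $\alpha\le\rho\le400d^2$, one of the first $O(\log(d/\alpha))=O(\log n)$ scales therefore has separation in $[\alpha,2\alpha]$. Compute the statistic of Proposition 6 at each of these scales.

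If $\rho>400d^2$, the alternative is Gaussian, and either $\|m\|>200d^2$ or $\|\Sigma\|>200d$. In both cases $\Pr(\|x\|^2>100d)\ge0.4$. Under the null this probability is at most $0.01$. So we include the further statistic
$$\#\{i:\|x_i\|^2>100d\}-n/100,$$
whose mean in this case is at least $0.39n\ge\Gamma$.

We now have $O(\log n)$ statistics of sensitivity $O(1)$, each with null mean at most $0$. Under every alternative, one of them has mean at least $c\Gamma/\log^3n$, since the hypothesis absorbs the term $C\sqrt n$. Lemma 5 completes the proof. ∎

## 6. Proof of Theorem 3

Let $\mathsf P$ be the null law of the sample, $\mathsf Q$ a mixture of alternative sample laws, and $\mathcal K=\mathrm{KL}(\mathsf Q\|\mathsf P)$. Suppose an $\varepsilon$-DP test has error $\beta$. Data processing gives

$$\mathcal K\ge(1-2\beta)\log\frac{1-\beta}\beta\ge cb.\tag{15}$$

Since $\mathsf P$ is a product measure, Marton's inequality [16, Ch. 8] gives a coupling of $X\sim\mathsf P$ and $X'\sim\mathsf Q$ whose Hamming distance satisfies $\mathbb E\,d_H\le\sqrt{n\mathcal K/2}$.

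Let $f$ be the test's rejection probability as a function of the data. Privacy makes $f$ $\varepsilon$-Lipschitz in $d_H$, so $\mathbb E\,d_H\ge1/(3\varepsilon)$. If $\beta\le1/64$, then by Markov's inequality both $f(X)\le4\beta$ and $f(X')\ge1/2$ hold with probability at least $1/2$. On that event, group privacy gives $\varepsilon d_H\ge\log(1/(8\beta))\ge b/2$. So $\mathbb E\,d_H\ge cb/\varepsilon$ for every $\beta\le1/3$. With (15),

$$\sqrt{n\mathcal K}\ge c\big(\sqrt{nb}+b/\varepsilon\big).$$

It remains to choose $\mathsf Q$ with $\mathcal K\le C\Gamma^2/n=C\min\{n\alpha^2,\ n^2\alpha^4/D\}$. Each mixture component below has divergence $O(\alpha^2)$ per record, so convexity gives $\mathcal K\le Cn\alpha^2$. For the other bound we use $\mathcal K\le\log(1+\chi^2(\mathsf Q\|\mathsf P))$.

**Means and products.** Shift the null mean by a uniform element of $\{\pm\alpha/\sqrt d\}^d$. Then
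$$1+\chi^2\le\cosh\big(4n\alpha^2/(3d)\big)^d\le e^{n^2\alpha^4/d}.$$

**Covariances.** Following the random-sign construction of [5], take $\Sigma=I+\Delta$ with $\Delta=\alpha\Xi/d$, so that $\|\Delta\|_F=\alpha$. Here $\Xi$ is a uniform symmetric sign matrix conditioned on $\|\Xi\|\le C\sqrt d$. This event is invariant under negation and has probability at least $1/2$.

Let $\Delta'=\alpha\Xi'/d$ be an independent copy. A Gaussian integral gives
$$1+\chi^2=\mathbb E\det(I-\Delta\Delta')^{-n/2}.$$
Since $\|\Delta\Delta'\|_F\le1/2$, the series for the logarithm gives
$$-\log\det(I-\Delta\Delta')\le\operatorname{tr}(\Delta\Delta')+\|\Delta\Delta'\|_F^2\le\operatorname{tr}(\Delta\Delta')+C\alpha^4/d.$$

Put $x=n\alpha^2/d$ and $Z=\frac n2\operatorname{tr}(\Delta\Delta')=\frac{x}{2d}\langle\Xi,\Xi'\rangle$. Without the conditioning, Hoeffding's lemma gives $\mathbb E\cosh Z\le e^{x^2/4}$. With the conditioning, symmetry and $\cosh Z-1\ge0$ give
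$$\mathbb Ee^Z=\mathbb E\cosh Z\le1+4(e^{x^2/4}-1)\le e^{x^2}.$$
Thus $\mathcal K\le Cx+x^2$. By (15), $x$ is bounded below by a positive constant. Hence $\mathcal K\le Cx^2\le C'n^2\alpha^4/D$. These alternatives also belong to the Gaussian identity problem, so the bound holds there too. ∎
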